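\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
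\theoremstyle{plain}
\newtheorem*{ThmI}{Theorem I}
\newtheorem*{ThmII}{Theorem II}
\newtheorem*{ThmIII}{Theorem III}
\newenvironment{enumeri}{\begin{enumerate}[label=\rm{(\roman*)},leftmargin=22pt]}{\end{enumerate}}

\title[Non-invertible symmetries of derived categories]{Non-Invertible Symmetries of Derived Categories and Calabi--Yau Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a fusion category $\CC$ act by Fourier--Mukai kernels on the derived category of a smooth complex projective variety $X$. We prove that either $\CC$ has a group-theoretical quotient, or $X$ is fibred in Calabi--Yau manifolds of dimension at least two. In particular, a fusion category with a non-integral dimension cannot act if $X$ is a curve, a surface with numerically nontrivial canonical class, or a variety with big canonical or anticanonical class. We also extend the Bondal--Orlov theorem on autoequivalences to fusion categories. The categories that act faithfully on some variety with ample canonical or anticanonical class are exactly the group-theoretical ones, and on a Fano variety only pointed categories act faithfully. An action on an abelian surface shows that the bound two is sharp.
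\end{abstract}

\maketitle

\section{Introduction}

This paper is about the finite non-invertible symmetries of an algebraic variety, that is, actions of fusion categories on its derived category.

Let $X$ be a smooth connected projective variety over $\BC$, and $\Db(X)$ its bounded derived category of coherent sheaves. Three classical results form the background. The first is the theorem of Bondal and Orlov \cite{BO}: if $K_X$ or $-K_X$ is ample, then every autoequivalence of $\Db(X)$ is composed of an automorphism, a twist by a line bundle and a shift. The second is Kawamata's observation \cite{Kaw} that the two pullbacks of $K_X$ agree numerically on the support of the kernel of an equivalence. The third is the theorem of Etingof and Walton \cite{EW} that an action of a semisimple Hopf algebra on a commutative domain factors through a finite group.

Fusion categories that are not groups also act on triangulated categories. For instance, $\Rep(G)$ acts on the derived category of a free quotient by $G$. Dell, Heng and Licata \cite{DHL} studied stability conditions that are equivariant under such actions, and examples on varieties are discussed in \cite{CPSSY} as symmetries of the topological B-model. Some examples do not come from finite groups at all. Temperley--Lieb categories are realized by matrix factorizations \cite{DRR}, and C\'ordova and Rizi \cite{CR} found Fibonacci symmetries in sigma models on quintic threefolds; see \cite{AGV} for K3 surfaces. This raises the problem: \emph{which varieties have fusion symmetries that are not built from finite groups?} To our knowledge it has been open even for curves and projective spaces. We show that such symmetries require a Calabi--Yau fibration, and we classify the categories that occur under the hypothesis of Bondal and Orlov.

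Here are the precise statements. An \emph{action} of a fusion category $\CC$ on $\Db(X)$ is a $\BC$-linear monoidal functor $Y\mapsto E_Y$ from $\CC$ to the category $\Db(X\times X)$ of kernels. It is \emph{faithful} if this functor is fully faithful. A \emph{quotient} of $\CC$ is a fusion category that receives a dominant tensor functor from $\CC$. A \emph{Calabi--Yau fibration} of $X$ is a smooth proper morphism $U\to B$, defined on a dense open subset $U\subseteq X$, whose fibres are connected and have numerically trivial canonical class. The base $B$ may be a point.

Our main result is the following dichotomy.

\begin{ThmI}
Suppose that a fusion category $\CC$ acts on $\Db(X)$. Then $\CC$ has a group-theoretical quotient, or $X$ has a Calabi--Yau fibration with fibres of dimension at least two.
\end{ThmI}

In the first case all Frobenius--Perron dimensions of $\CC$ are integers. Thus the Fibonacci, Ising and Haagerup categories do not act on any curve, on any surface with $K_X\not\equiv0$, or on any variety with $K_X$ or $-K_X$ big. Since the action is not assumed faithful, a quotient has to be allowed: any category with a fibre functor acts on every $\Db(X)$.

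For a single autoequivalence of a surface, the relation between the size of the support of the kernel and the geometry of $X$ was worked out by Uehara \cite{Ueh}. We use Kawamata's observation in the same way, together with Campana's quotient theorem \cite{Cam}. Fibrations by elliptic curves do carry autoequivalences with large support. The reason they do not appear in Theorem I is that a fusion action on a genus one curve must preserve all slopes (Proposition \ref{p:phase}).

The second result extends the Bondal--Orlov theorem.

\begin{ThmII}
Assume that $X$ is a curve, or that $K_X\cdot\Gamma\ne0$ for every curve $\Gamma\subset X$; the latter holds if $K_X$ or $-K_X$ is ample. Let a fusion category $\CC$ act on $\Db(X)$.
\begin{enumeri}
\item $\CC$ acts on $\Coh(X)$ by exact functors.
\item If the action is faithful, then $\CC$ is group-theoretical.
\item If the action is faithful and $X$ is simply connected, for example Fano, then $\CC$ is pointed. Each simple object acts by an automorphism followed by a twist by a line bundle.
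\end{enumeri}
\end{ThmII}

The closest earlier work concerns fields. Kuperberg \cite{Kup} proved a Galois-theoretic finiteness theorem for semisimple rigid categories, and Etingof \cite{Et} classified Galois bimodules over a field. We apply Etingof's theorem at the generic point of $X$. We then combine it with Ocneanu rigidity and Galois descent, in the spirit of the finiteness argument of \cite{EW}. Theorem II also requires passing from the generic point back to $X$, which we do by a valuation argument on tensor powers.

Finally, both theorems are sharp.

\begin{ThmIII}
\begin{enumeri}
\item Every group-theoretical fusion category acts faithfully on the derived category of a curve of genus at least two.
\item A fusion category with an object of dimension $\sqrt2$ acts faithfully on the derived category of an abelian surface.
\end{enumeri}
\end{ThmIII}

Hence $\CC$ acts on some variety without a Calabi--Yau fibration of relative dimension at least two if and only if it has a group-theoretical quotient. It acts faithfully on some variety with $\pm K_X$ ample if and only if it is group-theoretical. We do not classify the actions on Calabi--Yau manifolds of dimension at least two. We also do not know whether, for faithful actions, the quotient in Theorem I can always be taken to be $\CC$ itself.

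\section{Basic terminology on fusion categories and kernels}

This section fixes notation and records the standard facts that we use. Our general references are \cite{EGNO} and \cite{Huy}.

\subsection{Fusion categories}
Let $\CC$ be a fusion category over $\BC$. We write $d_Y$ for the Frobenius--Perron dimension of $Y$. It is the only character of the Grothendieck ring that is positive on all simple objects. We put
\[
R=\bigoplus_{Y\in\Irr(\CC)}Y .
\]
Both duals of $R$ are isomorphic to $R$, and every object of $\CC$ is a summand of a multiple of $R$.

A fusion category is \emph{pointed} if its simple objects are invertible, and \emph{group-theoretical} if it is Morita equivalent to a pointed one. Group-theoretical categories have integer dimensions, and tensor functors between fusion categories preserve dimensions. We need two further facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=28pt]
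\item\label{F1} Let $\MM$ be an indecomposable semisimple $\CC$-module category, and $\DD_0$ a fusion subcategory of $\Fun_\CC(\MM,\MM)$ over which $\MM$ is still indecomposable. Then the canonical tensor functor $\CC\to\Fun_{\DD_0}(\MM,\MM)$ is dominant \cite[Prop.~5.3]{ENO}.
\item\label{F2} Let $k\supseteq\BC$ be algebraically closed. Every finite semisimple module category over $\CC\otimes k$ has the form $\MM\otimes k$ for a $\CC$-module category $\MM$. Every $k$-linear module endofunctor of it is isomorphic to one defined over $\BC$.
\end{enumerate}
The first part of \ref{F2} is Ocneanu rigidity \cite[Thm.~2.31]{ENO}. Module structures with given multiplicities form a $\BC$-variety with finitely many gauge orbits, so no new orbit appears over $k$. The second part holds because $\Fun_\CC(\MM,\MM)$ is semisimple and commutes with extension of scalars.

\subsection{Actions by kernels}
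Throughout, $n=\dim X\ge1$, and $p_1,p_2\colon X\times X\to X$ are the projections. All functors are derived. A kernel $E\in\Db(X\times X)$ defines the functor $\Phi_E=p_{2*}(E\otimes p_1^*(-))$. Convolution of kernels corresponds to composition of functors, and makes $\Db(X\times X)$ a rigid monoidal category with unit $\OO_\Delta$. If $E^\dagger$ is the transpose of $E^\vee$, the two duals of $E$ are
\begin{equation}\label{eq:duals}
E^\dagger\otimes p_1^*\omega_X[n]\qquad\text{and}\qquad E^\dagger\otimes p_2^*\omega_X[n];
\end{equation}
see \cite[Prop.~5.9]{Huy} and \cite{CW}.

By \cite{Toe}, any action of $\CC$ on a dg enhancement of $\Db(X)$ gives an action in the sense of the introduction. We need no higher coherence. From now on we fix an action and write $\Phi_Y=\Phi_{E_Y}$. Note that $\Phi_R$ is both left and right adjoint to itself.

\section{Supports of kernels and Calabi--Yau fibrations}

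In this section we attach a Calabi--Yau fibration to the action.

Let $Z\subseteq X\times X$ be the support of $E_R$, and $Z_j$ the $j$-fold composite of the relation $Z$. Each $Z_j$ is closed, because $X$ is projective. For $T\subseteq X$ we put $Z_j(T)=p_2(Z_j\cap p_1^{-1}T)$.

\begin{lem}\label{l:K}
Each $Z_j$ is symmetric and contains the diagonal. For every $x\in X$ and every curve $\Gamma\subseteq Z_j(x)$ we have $K_X\cdot\Gamma=0$.
\end{lem}

\begin{proof}
The diagonal lies in $Z$ because $\one$ is a summand of $R$. Both kernels in \eqref{eq:duals}, for $E=E_R$, are isomorphic to $E_R$. Hence $Z$ is symmetric and
\[
E_R\otimes p_1^*\omega_X\cong E_R\otimes p_2^*\omega_X .
\]
Now argue as in \cite{Kaw}. The pullback of $E_R$ to the normalization of a curve $\Gamma'\subseteq Z$ has full support, so it has a cohomology sheaf of positive rank. Taking degrees gives $p_1^*K_X\cdot\Gamma'=p_2^*K_X\cdot\Gamma'$.

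We prove the last assertion by induction, starting from $Z_0(x)=\{x\}$. A curve $\Gamma\subseteq Z_{j+1}(x)$ is the image under $p_2$ of a curve $\Gamma'\subseteq Z\cap p_1^{-1}Z_j(x)$. Then $p_1(\Gamma')$ is a point or a curve in $Z_j(x)$. So $p_1^*K_X\cdot\Gamma'=0$, and therefore $K_X\cdot\Gamma=0$.
\end{proof}

\begin{defn}
The \emph{orbit dimension} $m$ of the action is the maximum, over all $j$, of the dimension of the general fibre of $p_1\colon Z_j\to X$.
\end{defn}

\begin{lem}\label{l:m}
If $W\subseteq Z_j$ is closed and irreducible with $p_1(W)=X$, then
\[
\dim W-\dim p_2(W)\le m .
\]
Moreover, $m=0$ if and only if every component of $Z$ that dominates the first factor has dimension $n$ and dominates the second factor.
\end{lem}

\begin{proof}
Given $x\in X$, choose $(x,y)\in W$. The fibre of $p_2|_W$ over $y$ has dimension at least $\dim W-\dim p_2(W)$. It embeds under $p_1$ in $Z_j(y)\subseteq Z_{2j}(x)$. This proves the inequality, and with it the ``only if'' part.

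Conversely, suppose that the condition on components holds. For every dense open $U'\subseteq X$, the set $Z(x)$ is then finite and contained in $U'$ for general $x$. By induction the same holds for each $Z_j(x)$.
\end{proof}

We use the following theorem of Campana \cite{Cam}; see also \cite[Thm.~IV.4.16]{Kol}. Let $u\colon W\to X$ and $w\colon W\to T$ be morphisms of projective varieties, with $u$ surjective and $w$ having connected fibres. Consider the equivalence relation on $X$ generated by the subsets $u(w^{-1}(t))$. Then there are a dense open $U\subseteq X$ and a proper morphism $U\to B$ whose fibres are equivalence classes.

\begin{prop}\label{p:fib}
There is a Calabi--Yau fibration $f\colon U\to B$ of $X$ with fibres of dimension $m$, such that $U\times_BU\subseteq Z_l$ for some $l$.
\end{prop}

\begin{proof}
Choose $j$ and a component $W$ of $Z_j$ with $p_1(W)=X$ and $\dim W=n+m$. Apply Campana's theorem to $u=p_1$ and to the Stein factorization $w$ of $p_2|_W$. The fibres of the resulting morphism $f$ are connected and have dimension at least $m$. After shrinking $B$, we may assume that $f$ and $B$ are smooth.

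Any two points of $u(w^{-1}(t))$ are related by $Z_{2j}$. Hence the irreducible variety $U\times_BU$ is covered by the countably many closed sets $Z_l$. Since $\BC$ is uncountable, it lies in one of them. So the fibres of $f$ have dimension exactly $m$. A fibre $F$ has trivial normal bundle and lies in some $Z_l(x)$. Therefore $K_F=K_X|_F$ is numerically trivial by Lemma \ref{l:K}.
\end{proof}

\section{Fusion actions and curves of genus one}

The goal of this section is to show that $m\ne1$. We first study actions on a curve of genus one over a field $K\supseteq\BC$. The functors involved will be $\BC$-linear, but not necessarily $K$-linear.

\subsection{Orbits of indecomposable objects}
Suppose that $\CC$ acts by additive functors on a Krull--Schmidt category. For an indecomposable object $T$, let $o(T)$ be the set of isomorphism classes of indecomposable summands of $RT$.

\begin{lem}\label{l:orbit}
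The sets $o(T)$ form a partition of the set of classes of indecomposable objects. Each $RT$ has at most $d_R^3$ indecomposable summands, counted with multiplicity.
\end{lem}

\begin{proof}
Clearly $T\in o(T)$, and $T'\in o(T)$ implies $o(T')\subseteq o(T)$. The element $e=\sum_Yd_YY/\sum_Yd_Y^2$, with sums over $\Irr(\CC)$, acts on the real vector space spanned by the indecomposable classes. It satisfies $Ye=d_Ye$ and $e^2=e$. The vector $u=eT$ is nonnegative with support $o(T)$.

Suppose that $T'\in o(T)$ but $T\notin o(T')$. Take $\lambda$ maximal such that $v=u-\lambda\,eT'$ is nonnegative. Then $v_T>0$, so $v=ev\ge v_Tu$ is positive on all of $o(T)$. This contradicts the maximality of $\lambda$, and proves the first assertion.

Let $[RT':T'']$ denote the multiplicity of $T''$ in $RT'$. It is at least $1$ for all $T',T''\in o(T)$. The equation $Ru=d_Ru$ reads
\[
\sum_{T'\in o(T)}u_{T'}\,[RT':T'']=d_R\,u_{T''}.
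\]
Choosing $u_{T''}$ minimal gives $|o(T)|\le d_R$. The same equation gives $u_{T'}\le d_Ru_{T''}$ for all pairs, and then $[RT':T'']\le d_R^2$.
\end{proof}

\subsection{Preservation of phases}
Let $\Gamma$ be a smooth projective geometrically connected curve of genus one over $K$. Since $\omega_\Gamma$ is trivial, Harder--Narasimhan filtrations split. So every indecomposable object of $\Db(\Gamma)$ is a shift of a semistable sheaf, and has a phase $\phi\in\mathbb R$. Vector bundles have phases in $(0,1)$, increasing with the slope. Torsion sheaves have phase $1$, and $\phi(T[1])=\phi(T)+1$. We recall three facts.

\begin{enumerate}[label=(E\arabic*),leftmargin=28pt]
\item\label{E1} For semistable $T,T'$, we have $\Hom(T,T')=0$ if $\phi(T)>\phi(T')$. If $0<\phi(T')-\phi(T)<1$, then $\dim_K\Hom(T,T')=\chi(T,T')>0$.
\item\label{E2} The phases that occur are dense in $\mathbb R$.
\item\label{E3} The semistable objects of a given phase form a uniserial length category. If it is nonzero, it contains indecomposable objects of every length.
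\end{enumerate}
Here \ref{E1} follows from Serre duality and Riemann--Roch. For \ref{E2}, push forward Atiyah's bundles \cite{Ati} from finite extensions of $K$. Fact \ref{E3} holds because this category is hereditary with $\Ext^1(S,S')\cong\Hom(S',S)^*$; see \cite[\S1]{CK}. In particular, an indecomposable object has a simple socle in this category. So for fixed semistable $T$, the number $\dim_K\Hom(T,T')$ is bounded as $T'$ runs over the indecomposable objects of phase $\phi(T)$.

\begin{prop}\label{p:phase}
Let $\CC$ act on $\Db(\Gamma)$ by $\BC$-linear exact functors. For every indecomposable $T$, all summands of $RT$ have phase $\phi(T)$. In particular, $R$ takes torsion sheaves to torsion sheaves.
\end{prop}

\begin{proof}
Suppose that an orbit contains objects $T^-,T^+$ with phases $\phi^-<\phi^+$, where $\phi^+$ is the largest phase in the orbit. By \ref{E2}, choose a phase $\psi$ that occurs, with
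\[
\phi^-<\psi<\min(\phi^+,\phi^-+1)\qquad\text{and}\qquad \phi^+-\psi\notin\BZ .
\]
Let $S$ be any indecomposable object of phase $\psi$. We estimate $\dim_K\Hom(T^+,RS)$ in two ways.

\smallskip
(i) \emph{The dimension is bounded independently of $S$.}
There is an integer $i\le0$ with $\psi<\phi^++i<\psi+1$, and $\Hom(S,T^+[i])\ne0$ by \ref{E1}. Let $S'\in o(S)$. By Lemma \ref{l:orbit}, $S$ is a summand of $RS'$. Hence
\[
\Hom(S',RT^+[i])\cong\Hom(RS',T^+[i])\ne0 .
\]
All summands of $RT^+$ have phase at most $\phi^+$, so $\phi(S')\le\phi^+$. Thus only the summands of $RS$ of phase exactly $\phi^+$ contribute to $\Hom(T^+,RS)$. There are at most $d_R^3$ of them, and each contributes a bounded amount by \ref{E3}.

\smallskip
(ii) \emph{The dimension tends to infinity with the length of $S$.}
The algebra $A=\End(RT^+)$ is finite-dimensional over $K$. Since $T^-$ is a summand of $RT^+$, the right $A$-module $\Hom(RT^+,S)$ has length at least
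\[
\frac{\dim_K\Hom(T^-,S)}{\dim_KA}=\frac{\chi(T^-,S)}{\dim_KA}.
\]
This is a positive constant times the length of $S$. There is a second ring homomorphism $K\to A$, given by $\lambda\mapsto R(\lambda\,\id_{T^+})$. The adjunction $\Hom(RT^+,S)\cong\Hom(T^+,RS)$ is $K$-linear when $K$ acts on the left side through this homomorphism. So $\dim_K\Hom(T^+,RS)$ is at least the length of the $A$-module.

\smallskip
By \ref{E3} the length of $S$ can be arbitrarily large, so (i) and (ii) contradict each other.
\end{proof}

\subsection{Genus one fibrations}

\begin{prop}\label{p:not1}
The orbit dimension of an action on $\Db(X)$ is never $1$.
\end{prop}

\begin{proof}
Suppose that $m=1$. Let $f\colon U\to B$ and $l$ be as in Proposition \ref{p:fib}. The fibres of $f$ are curves of genus one. Call a closed subset $T\subseteq X$ \emph{horizontal} if $T\cap U$ dominates $B$. The proof has three steps.

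\smallskip
(i) \emph{Fix $j$ and a dense open $B'\subseteq B$. For general $x$, we have $Z_j(x)\subseteq f^{-1}(B')$, and every curve in $Z_j(x)$ is a fibre of $f$.}

The closure of $U\times_BU$ is irreducible of dimension $n+1$, contains the diagonal, and lies in $Z_l$. So every $y\in X$ lies on a curve in $Z_l(y)$. Thus every point of $Z_j(x)$ lies on a curve in $Z_{j+l}(x)$. It suffices to show that, for general $x$, each curve $\Gamma\subseteq Z_{j+l}(x)$ is a fibre of $f$ over a point of $B'$.

Such a curve lies in the fibre over $x$ of a component $W$ of $Z_{j+l}$ with $p_1(W)=X$ and $\dim W=n+1$. By Lemma \ref{l:m}, $p_2(W)=X$. Hence the part of $W$ that $p_2$ maps outside $f^{-1}(B')$ has dimension at most $n$. It has a finite fibre over general $x$, so $\Gamma$ meets $f^{-1}(B')$. If $f$ were not constant on $\Gamma\cap U$, then $Z_{j+2l}(x)$ would contain the two-dimensional set $f^{-1}(f(\Gamma\cap U))$. This is impossible for general $x$, since $m=1$. So $\Gamma$ is a fibre.

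\smallskip
(ii) \emph{The action descends to the generic fibre $X_\eta$ of $f$.}

Let $T\subseteq X$ be closed and not horizontal. Choose $B'$ with $T\cap f^{-1}(B')=\emptyset$. For general $x$, the fibre $F$ through $x$ satisfies $Z(F)\subseteq Z_{l+1}(x)$, and this set misses $T$ by (i). By symmetry $F$ misses $Z(T)$, so $Z(T)$ is not horizontal. Therefore each $\Phi_Y$ preserves the subcategory of complexes whose support is not horizontal. The Verdier quotient by this subcategory is $\Db(X_\eta)$, so $\CC$ acts on it.

\smallskip
(iii) \emph{We have $m=0$.}

Let $T$ be a horizontal prime divisor. Its structure sheaf restricts to a torsion sheaf on $X_\eta$. By Proposition \ref{p:phase}, the support of $\Phi_R(\OO_T)$ is not all of $X$. The derived fibre of this complex at $x$ is the hypercohomology of $E_R|_{X\times\{x\}}\otimes\OO_T$, which has support $Z(x)\cap T$. For general $x$ this support is finite by (i), and the hypercohomology vanishes. Hence
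\begin{equation}\label{eq:miss}
Z(x)\cap T=\emptyset\qquad\text{for general }x .
\end{equation}
Every fibre of $f$ meets $T$, so (i) and \eqref{eq:miss} show that $Z(x)$ is finite for general $x$.

Now let $W$ be a component of $Z$ with $p_1(W)=X$. Then $\dim W=n$, and $p_2(W)$ meets every $Z(x)$. By (i) the set $p_2(W)$ is horizontal, and by \eqref{eq:miss} it is not a divisor. So $p_2(W)=X$. Lemma \ref{l:m} gives $m=0$, a contradiction.
\end{proof}

\section{Galois descent at the generic point}\label{s:galois}

In this section we assume that $m=0$ and construct a group-theoretical quotient of $\CC$. Let $K=\BC(X)$, and let $\xi=\Spec K$ be the generic point of $X$.

\begin{lem}\label{l:bimod}
Restriction of kernels to $\xi\times\xi$ defines a $\BC$-linear monoidal functor $\Psi$ from $\CC$ to $K$-bimodules. The bimodule $\Psi(Y)$ has dimension $d_Y$ on each side.
\end{lem}

\begin{proof}
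We let $K$ act on the right through $p_1$ and on the left through $p_2$. By Lemma \ref{l:m} and symmetry, $Z\cap(\xi\times X)$ and $Z\cap(X\times\xi)$ are the same finite subset of $\xi\times\xi$. So the restriction of $E_Y$ to $\xi\times X$ is the direct image of its restriction to $\xi\times\xi$. The cohomology of the latter is a graded bimodule $\Psi(Y)$, finite-dimensional on each side. By the projection formula, convolution restricts to the tensor product over $K$. Since $K$ is a field, $\Psi$ is monoidal.

If $Y\ne0$, then $\Psi(Y)\ne0$, because $\one$ is a summand of $Y\otimes Y^*$. If $\Psi(Y)$ is nonzero in degree $i$, then $\Psi(Y^{\otimes j})$ is nonzero in degree $ij$. Only the degrees of $\Psi(R)$ can occur, so $i=0$. The left and right dimensions are positive characters of the Grothendieck ring, so both equal $d_Y$.
\end{proof}

A $K$-bimodule $P$ is \emph{Galois} if it has the same finite dimension $d$ on both sides and $P\otimes_KP\cong P^{\oplus d}$. Etingof proved that, in characteristic zero, such a bimodule is a multiple of $K\otimes_FK$ for a subfield $F$ with $[K:F]<\infty$ \cite[\S2]{Et}.

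By Lemma \ref{l:bimod} each $d_Y$ is an integer, and $P=\bigoplus_{Y\in\Irr(\CC)}\Psi(Y)^{\oplus d_Y}$ is Galois. The corresponding field $F$ contains $\BC$, and its left and right actions agree on every $\Psi(Y)$.

Let $k$ be an algebraic closure of $K$. The category $\MM_k$ of finite-dimensional $K\otimes_Fk$-modules is semisimple. Its simple objects correspond to the $F$-embeddings of $K$ in $k$. Let $\sigma$ be the simple object given by the inclusion. The functors $\Psi(Y)\otimes_K-$ make $\MM_k$ a module category over $\CC\otimes k$. It is indecomposable, because $P\otimes_K\sigma$ contains every simple object. By \ref{F2}, we may identify $\MM_k$ with $\MM\otimes k$ for a $\CC$-module category $\MM$, and regard $\sigma$ as an object of $\MM$.

Each $\gamma\in\Gal(k/F)$ now gives two $\gamma$-semilinear autoequivalences of $\MM_k$ that commute with $\CC$. The first, $\tau_\gamma$, comes from the automorphism $\id\otimes\gamma$ of $K\otimes_Fk$. The second, $\tau^0_\gamma$, comes from the $\BC$-form $\MM$. By \ref{F2}, there is an isomorphism of module functors
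\begin{equation}\label{eq:g}
\tau_\gamma\cong g_\gamma\circ\tau^0_\gamma,
\end{equation}
where $g_\gamma$ is an invertible object of $\DD=\Fun_\CC(\MM,\MM)$. Let $\DD_0\subseteq\DD$ be the pointed fusion subcategory generated by the $g_\gamma$.

\begin{prop}\label{p:quot}
The invertible objects of $\DD_0$ act transitively on $\Irr(\MM)$. The category $\CC'=\Fun_{\DD_0}(\MM,\MM)$ is group-theoretical, and the canonical functor $Q\colon\CC\to\CC'$ is dominant.
\end{prop}

\begin{proof}
The $\tau_\gamma$ permute the simple objects transitively, while the $\tau_\gamma^0$ fix their isomorphism classes. This gives the first assertion. So $\MM$ is indecomposable over $\DD_0$, and $\CC'$ is a fusion category Morita equivalent to a pointed one. Dominance follows from \ref{F1}.
\end{proof}

We can now prove Theorem I.

\begin{thm}[Dichotomy]\label{t:dich}
If $\CC$ acts on $\Db(X)$ and has no group-theoretical quotient, then $X$ has a Calabi--Yau fibration with fibres of dimension at least two.
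\end{thm}

\begin{proof}
We have $m\ne0$ by Proposition \ref{p:quot}, and $m\ne1$ by Proposition \ref{p:not1}. Proposition \ref{p:fib} gives the fibration.
\end{proof}

\begin{cor}
Suppose that $X$ is a curve, or a surface with $K_X\not\equiv0$, or that $K_X$ or $-K_X$ is big. Then every fusion category acting on $\Db(X)$ has a group-theoretical quotient, and in particular has integer dimensions.
\end{cor}

\begin{proof}
A Calabi--Yau fibration of a surface with two-dimensional fibres has $X$ as its only fibre. A big divisor restricts to a big divisor on a general fibre of any fibration, so it is not numerically trivial there.
\end{proof}

\section{The Bondal--Orlov theorem for fusion actions}

In this section we assume the hypothesis of Theorem II. Then no $Z(x)$ contains a curve. This follows from Proposition \ref{p:phase} if $X$ is an elliptic curve, and from Lemma \ref{l:K} in all other cases. So $Z$ is finite over both factors. In particular $m=0$, and we keep the notation of Section \ref{s:galois}.

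\begin{lem}\label{l:flat}
Each $E_Y$ is a sheaf, and $p_{1*}E_Y$ is locally free of rank $d_Y$. Consequently $\Phi_Y$ is exact on $\Coh(X)$.
\end{lem}

\begin{proof}
It suffices to treat $Y=R$. For closed points $(x,y)\in Z$, let $a(x,y)$ be the top cohomological degree of the stalk of $E_R$ at $(x,y)$. Let $M$ be a complex supported at $x$, with top degree $t$. By Nakayama's lemma, the part of $\Phi_R(M)$ at $y$ has top degree $a(x,y)+t$. Since $R\otimes R$ is a summand of a multiple of $R$, it follows that $Z$ is transitive and
\begin{equation}\label{eq:trop}
a(x,y)+a(y,z)\le a(x,z).
\end{equation}
In particular $a(x,x)\le0$.

Let $b(x,y)$ be the bottom degree of $\Phi_R(\OO_x)$ at $y$. It is the least $i$ for which
\[
\Hom(\OO_y,\Phi_R(\OO_x)[i])\cong\Hom(\Phi_R(\OO_y),\OO_x[i])
\]
is nonzero. Hence $b(x,y)=-a(y,x)$, and \eqref{eq:trop} gives
\[
a(x,y)\le-a(y,x)=b(x,y)\le a(x,y).
\]
So the part of $\Phi_R(\OO_x)$ at $y$ lies in the single degree $a(x,y)=-a(y,x)$.

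Over the completed local ring at $x$, the complex $p_{1*}E_R$ splits into summands indexed by $y\in Z(x)$. Each summand has its derived fibre in one degree, so it is a shifted free module. Thus all cohomology sheaves of $p_{1*}E_R$ are locally free.

Suppose that the one in degree $i\ne0$ is nonzero. By the antisymmetry of $a$ we may assume $i>0$. Since $X$ is connected, every $x$ has a point $y\in Z(x)$ with $a(x,y)=i$. Iterating and using \eqref{eq:trop}, we find that $a$ is unbounded, which is absurd. So $E_R$ is a sheaf, flat over the first factor and finite over the second. Its rank is given by Lemma \ref{l:bimod}.
\end{proof}

For $Y\in\CC$, put $N_Y=\Hom_\MM(\sigma,Y\otimes\sigma)$. This is a $\BC$-form of the space
\[
\Hom_{\MM_k}(\sigma,Y\otimes\sigma)=\{v\in\Psi(Y)\otimes_Kk\mid av=va\ \text{ for all }a\in K\}.
\]
The assignment $Y\mapsto N_Y$ is an additive functor. It carries the associative product
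\[
N_Y\times N_{Y'}\to N_{Y\otimes Y'},\qquad s\cdot s'=(\id_Y\otimes s')\circ s .
\]

An element $\gamma\in\Gal(k/K)$ satisfies $\tau_\gamma(\sigma)\cong\sigma$. Its natural action on the displayed space is conjugation by $\tau_\gamma$. By \eqref{eq:g}, it preserves $N_Y$ and acts there as conjugation by $g_\gamma$.

A morphism $\one\to Q(Y)$ in $\CC'$ is a natural transformation $\id_\MM\to Y\otimes-$ that commutes with $\DD_0$. Its value at $\sigma$ is therefore Galois invariant. By the transitivity in Proposition \ref{p:quot}, this value determines the morphism. We obtain an injection
\begin{equation}\label{eq:inj}
\Hom_{\CC'}(\one,Q(Y))\hookrightarrow N_Y^{\Gal(k/K)}.
\end{equation}

The next lemma says that the vectors of $N_Y$ have neither poles nor zeros along divisors.

\begin{lem}\label{l:val}
The action of $\Gal(k/K)$ on $N_Y$ factors through the \'etale fundamental group of $X$. Moreover, $N_Y^{\Gal(k/K)}$ embeds in $\Hom(\OO_\Delta,E_Y)$.
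\end{lem}

\begin{proof}
Choose a finite Galois extension $L/K$ with $N_Y\subseteq\Psi(Y)\otimes_KL$ for all simple $Y$, hence for all $Y$. Let $O\subset L$ be the local ring of a prime divisor on the normalization of $X$ in $L$, with uniformizer $\pi$. Let $\Lambda_Y$ be the pullback of $p_{1*}E_Y$ to $\Spec O$. It is a lattice in $\Psi(Y)\otimes_KL$, and morphisms of $\CC$ preserve these lattices. For a nonzero vector $s$, put
\[
v(s)=\max\{i\mid s\in\pi^i\Lambda_Y\}.
\]

We claim that $v(s\cdot s')=v(s)+v(s')$ for nonzero $s\in N_Y$ and $s'\in N_{Y'}$. Let $\mathcal G$ be the structure sheaf of the graph of $\Spec O\to X$. By Lemma \ref{l:flat}, each $\Phi_Y$ extends to an exact $O$-linear functor on coherent sheaves on $X\times\Spec O$. The module of sections of $\Phi_Y(\mathcal G)$ is $\Lambda_Y$. Rescale $s$ and $s'$ by powers of $\pi$ so that both have valuation $0$. They then define morphisms $\mathcal G\to\Phi_Y(\mathcal G)$ and $\mathcal G\to\Phi_{Y'}(\mathcal G)$. These are injective modulo $\pi$, since $\mathcal G/\pi\mathcal G$ has length one. By exactness, $\Phi_Y(s')\circ s$ is also injective modulo $\pi$. This proves the claim.

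The function $v$ is bounded below on the finite-dimensional $\BC$-spaces $N_Y$ with $Y$ simple. Every object of $\CC$ is a sum of simple ones, so there is a lower bound valid for all $Y$ at once. For $0\ne s\in N_Y$, the $j$-th power of $s$ lies in $N_{Y^{\otimes j}}$ and has valuation $j\,v(s)$. Hence $v(s)\ge0$.

Since $\MM$ is semisimple, $s$ has a left inverse. By adjunction, there are a dual object $Y^\vee$ of $Y$ and $s'\in N_{Y^\vee}$ such that the evaluation $Y\otimes Y^\vee\to\one$ takes $s\cdot s'$ to $1$. So $v(s)+v(s')\le0$, and therefore $v(s)=0$.

Thus $N_Y$ injects into $\Lambda_Y/\pi\Lambda_Y$. The inertia group of $O$ acts trivially on this quotient, so it acts trivially on $N_Y$. The first assertion now follows from the purity of the branch locus.

An invariant vector $s$ is a rational section of the vector bundle $p_{1*}E_Y$ without poles along divisors. So it is a global section of $E_Y$. It is annihilated by the ideal of the diagonal, since this holds at the generic point and $p_{1*}E_Y$ is torsion-free. Hence it is a morphism $\OO_\Delta\to E_Y$.
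\end{proof}

The following theorem, together with Lemma \ref{l:flat}, is Theorem II.

\begin{thm}[Bondal--Orlov theorem for fusion actions]\label{t:BO}
Under the hypothesis of Theorem~II, suppose that the action is faithful. Then $\CC$ is group-theoretical. If $X$ is simply connected, then $\CC$ is pointed, and each simple object acts by an automorphism followed by a twist by a line bundle.
\end{thm}

\begin{proof}
By \eqref{eq:inj}, Lemma \ref{l:val} and faithfulness,
\[
\dim\Hom_{\CC'}(\one,Q(Y))\le\dim N_Y^{\Gal(k/K)}\le\dim\Hom(\OO_\Delta,E_Y)=\dim\Hom_\CC(\one,Y).
\]
By rigidity, the faithful functor $Q$ is then full. It is dominant, so it is an equivalence.

If $X$ is simply connected, then $\Gal(k/K)$ acts trivially on $N_Y$. So $\Hom_\MM(\sigma,Y\otimes\sigma)=0$ for every simple $Y\not\cong\one$. The functor $Y\mapsto Y\otimes\sigma$ therefore identifies $\MM$ with the regular module category $\CC$. Its module autoequivalences are the right multiplications by invertible objects, and they act transitively on $\Irr(\CC)$ by Proposition \ref{p:quot}. So $\CC$ is pointed.

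For simple $Y$, Lemma \ref{l:flat} now shows that the equivalence $\Phi_Y$ sends skyscraper sheaves of points to skyscraper sheaves of points. The last assertion follows from \cite[Cor.~5.23]{Huy}.
\end{proof}

\begin{cor}
The fusion categories that act faithfully on $\Db(\mathbb P^n)$ are the categories $\Vect_G$, for the finite subgroups $G\subset\mathrm{PGL}_{n+1}(\BC)$.
\end{cor}

\begin{proof}
An equivalence $\OO(j)\otimes g_*$ of finite order has $j=0$. The structure sheaves of the graphs of the elements of $G$ span a full monoidal subcategory equivalent to $\Vect_G$.
\end{proof}

\section{Examples of fusion actions on varieties}

The two constructions in this section prove Theorem III.

\subsection{Group-theoretical categories on curves}
The construction below is a global version of the use of crossed products in \cite{CE}.

\begin{prop}
Every group-theoretical fusion category acts faithfully on $\Db(X)$ for some curve $X$ of genus at least two.
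\end{prop}

\begin{proof}
The category is equivalent to the category of bimodules over a twisted group algebra $A=\BC^\psi[H]$ in $\Vect_G^\omega$, for some finite group $G$ and subgroup $H$ \cite[\S9.7]{EGNO}. The group $G$ is a quotient of a surface group. So it acts freely on a connected smooth projective curve $\widetilde X$ whose quotient has genus at least two.

By Tsen's theorem, the $G$-module $\BC(\widetilde X)^\times$ is cohomologically trivial \cite[Ch.~X, \S7]{Ser}. Hence $\omega$ is the coboundary of a cochain $c\colon G\times G\to\BC(\widetilde X)^\times$. The divisor of $c$ is a $2$-cocycle with values in the free $\BZ[G]$-module $\mathrm{Div}(\widetilde X)$. So there are divisors $D_g$ with
\[
\operatorname{div}c(g,h)=D_g+gD_h-D_{gh}.
\]
Let $E_g$ be the kernel of $\OO(D_g)\otimes g_*$. Multiplication by $c(g,h)$ gives isomorphisms from the convolution of $E_g$ and $E_h$ to $E_{gh}$. They are associative up to the factor $\omega^{\pm1}$, the sign depending on conventions. Replacing $c$ by $c^{-1}$ if necessary, we obtain an action of $\Vect_G^\omega$ on $\Db(\widetilde X)$. It is faithful, because the graphs of the elements of $G$ are disjoint.

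Put $X=\widetilde X/H$. The image of $A$ is a crossed product algebra $\mathcal A$ for the \'etale cover $\widetilde X\to X$, so it is an Azumaya algebra on $X$. Since $\mathrm{Br}(X)=0$, it is the endomorphism algebra of a vector bundle.

Bimodules over $A$ are sent fully faithfully to coherent $\mathcal A$-bimodules on $X\times X$. These are finite and flat over both factors, and $\otimes_A$ corresponds to $\otimes_{\mathcal A}$. Morita equivalence identifies such bimodules with sheaves on $X\times X$, and $\otimes_{\mathcal A}$ with convolution. This is the required action.
\end{proof}

\subsection{A duality defect on an abelian surface}
Let $C=\BC/\BZ[\sqrt{-2}]$, identified with its dual curve. Let $\alpha$ be multiplication by $\sqrt{-2}$. It has degree two, and its dual isogeny is $-\alpha$. Let $p$ be the nonzero point of $\ker\alpha$, and $\mathcal L$ the corresponding line bundle of order two. Then $\alpha^*\mathcal L\cong\OO$ and $\alpha_*\OO\cong\OO\oplus\mathcal L$.

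The Fourier--Mukai transform $\mathsf S$ of $C$ satisfies the following identities of kernels \cite{Muk}:
\[
\mathsf S^2\cong(-1)^*[-1],\qquad
\mathsf S\alpha_*\cong(-\alpha)^*\mathsf S,\qquad
\mathsf S\alpha^*\cong(-\alpha)_*\mathsf S,\qquad
\mathsf S(\mathcal L\otimes-)\cong t_p^*\,\mathsf S .
\]
Put $\mathsf V=\alpha_*\mathsf S$. Its kernel is a vector bundle of rank two. The identities give
\[
\mathsf V^2\cong\alpha_*\alpha^*[-1]\cong(\OO\oplus\mathcal L)\otimes(-)[-1],\qquad
\mathcal L\otimes\mathsf V(-)\cong\mathsf V\cong\mathsf V(\mathcal L\otimes-).
\]
They also show that the right dual $\mathsf S^{-1}\alpha^*$ of $\mathsf V$ is $\mathsf V[1]$. The shifts prevent $\mathsf V$ from generating a fusion category, in agreement with Proposition \ref{p:phase}. They can be cancelled on a second factor.

\begin{prop}
On $X=C\times C$, consider the kernels
\[
\eta=(\mathcal L\otimes-)\boxtimes\id,\qquad \iota=\id\boxtimes(-1)^*,\qquad \mathsf W=\mathsf V\boxtimes\mathsf S^{-1}.
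\]
The direct sums of $\one,\eta,\iota,\eta\iota,\mathsf W,\iota\mathsf W$ form a full monoidal subcategory of $\Db(X\times X)$. It is a fusion category, and $d_{\mathsf W}=\sqrt2$.
\end{prop}

\begin{proof}
The three kernels commute up to isomorphism, and
\[
\eta^2\cong\iota^2\cong\one,\qquad \eta\mathsf W\cong\mathsf W,\qquad \mathsf W^2\cong\iota\oplus\eta\iota .
\]
The right dual of $\mathsf W$ is $\mathsf V[1]\boxtimes\mathsf S\cong\iota\mathsf W$. The left dual is the same, since $\omega_X$ is trivial. So the subcategory is monoidal and rigid.

There are no nonzero morphisms from $\one$ to the sheaves $\eta$, $\iota$ and $\eta\iota$. If $\mathcal E$ is a vector bundle on $C\times C$, then $\Ext^i(\OO_\Delta,\mathcal E)=0$ for $i<1$. The kernel of $\mathsf V$ is a vector bundle. The kernels of $\mathsf S^{-1}$ and $(-1)^*\mathsf S^{-1}$ are line bundles shifted by $[1]$. By the K\"unneth formula,
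\[
\Hom(\one,\mathsf W)=\Hom(\one,\iota\mathsf W)=0 .
\]
Duality and the fusion rules now show that the six kernels have endomorphism ring $\BC$ and no nonzero morphisms between distinct ones. So the subcategory is a fusion category, and $d_{\mathsf W}^2=2$.
\end{proof}

This category has a non-integral dimension, so it has no group-theoretical quotient. Hence the bound two in Theorem I cannot be raised.

\end{document}
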